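\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\df}[1]{{\bf #1}}

\title[Matrix convex sets with a Fredholm extreme point]{Absolute extreme points span matrix convex sets with a Fredholm extreme point}
\author{Claude}
\date{Autonomous unpublished manuscript}

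\begin{document}

\begin{abstract}
Every closed matrix convex set with $0$ in its interior is the solution set of a linear operator pencil. This article shows that a bounded real matrix convex set is the matrix convex hull of its absolute extreme points as soon as such a pencil is Fredholm at one extreme point of the first level. Nothing is assumed at any other point or level. A $g$-tuple of $n\times n$ matrices in the set then has an Arveson dilation of size at most $n(g+1)$, which is optimal.

The spanning theorems for real free spectrahedra and for pencils with compact coefficients are special cases. It also follows that absolute extreme points span for an open dense set of real operator pencils. By the same method, any closed bounded matrix convex set with interior, real or complex, becomes spanned after an arbitrarily small cut by $g$ scalar inequalities. Finally, we prove spanning for almost every projection of a bounded real free spectrahedron, and for every projection along one variable.
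\end{abstract}

\maketitle

\section{Introduction}

A basic problem in matrix convexity is to recover a set from as few of its points as possible. Webster and Winkler \cite{WW99} proved a Krein--Milman theorem for matrix extreme points, but there is usually redundancy among these points. The absolute extreme points of Kleski \cite{KLS14}, also called free extreme points, have no such redundancy. When they span, they occur up to unitary equivalence in every spanning set of irreducible tuples. One therefore wants to know which matrix convex sets are spanned by their absolute extreme points. See \cite{EPS24} for a survey.

Absolute extreme points are the finite dimensional instances of Arveson's boundary representations \cite{A69}. If infinite dimensional representations are admitted, there are always enough of them, by work of Dritschel and McCullough \cite{DM05}, Arveson \cite{A08}, and Davidson and Kennedy \cite{DK15}. In finite dimensions this is false. Evert \cite{E18} constructed closed bounded matrix convex sets with no absolute extreme points. Later it was found that the same can happen for complex free spectrahedra \cite{Kr19,P22}, and for projections of complex free spectrahedra even when the projection is closed under complex conjugation \cite{EP25}.

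The main positive result is due to Evert and Helton \cite{EH19}, who proved that bounded real free spectrahedra are spanned by their absolute extreme points. Evert \cite{E23} extended this to pencils whose coefficients are compact operators. Both arguments are global. As explained in \cite{E23}, they use a spectral gap at zero for the value of the pencil at every point of every level, and they do not apply to projections of free spectrahedra. A positive result of a different kind, in terms of the representations of a generated $C^*$-algebra, is in \cite{HL21}.

In this article we show that a condition at a single point suffices. If a real pencil is Fredholm at one extreme point of the first level, then absolute extreme points span at all levels, however complicated the rest of the set may be. This is our main result, Theorem \ref{thm:Main}. The following corollary of its companion, Theorem \ref{thm:Consequences}, illustrates the local nature of the problem. It shows that every failure of spanning can be repaired by an arbitrarily small cut.

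\begin{Cor}
\label{cor:Cut}
Let $K$ be a closed bounded matrix convex set in $g$ variables, real or complex, with $0$ in the interior of $K(1)$, and let $0<\varepsilon<1$. There are $g$ scalar linear inequalities, all valid on $(1-\varepsilon)K$, such that the set of points of $K$ satisfying them is the matrix convex hull of its absolute extreme points.
\end{Cor}

We next fix terminology and then state the results in full.

\subsection{Notation and Definitions}

The field $\F$ is $\R$ or $\C$, and $\cH$ is a Hilbert space over $\F$ of any dimension. We write $\bbS(\cH)$ for the bounded self-adjoint operators on $\cH$ and $\bbS_n$ for the self-adjoint $n\times n$ matrices over $\F$. Operations on tuples are performed coordinatewise, so that $V^*XV=(V^*X_1V,\dots,V^*X_gV)$.

An operator $T\in\bbS(\cH)$ is \df{Fredholm} if its kernel is finite dimensional and $T$ is invertible on the orthogonal complement of its kernel. This is an open condition in norm.

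\subsection{Matrix Convex Sets}

Let $K=(K(n))_n$ with $K(n)\subset\bbS_n^g$. A \df{matrix convex combination} of points $X^i\in K$ is a finite sum
\begin{equation}
\label{eq:Combination}
X=\sum_i V_i^*X^iV_i \qquad\text{with}\qquad \sum_i V_i^*V_i=I .
\end{equation}
The set $K$ is \df{matrix convex} if it contains all such sums. It is \df{closed} if each level $K(n)$ is closed, and \df{bounded} if the norms of its elements are uniformly bounded. A matrix convex set is bounded exactly when its first level is.

A point $X\in K$ is an \df{absolute extreme point} if, in each expression \eqref{eq:Combination} with all $V_i\neq0$, every $X^i$ is unitarily equivalent to $X$ or to a direct sum having $X$ as a summand.

\subsection{Dilations}

A \df{dilation} of $X\in K(n)$ is either $X$ itself or a tuple
\[
\begin{pmatrix} X&\beta\\ \beta^*&\gamma\end{pmatrix}\in K .
\]
If $\beta=0$ for every such tuple, then $X$ is an \df{Arveson point}. The absolute extreme points are precisely the irreducible Arveson points. This is \cite[Theorem 1.1]{EHKM18} over $\C$, and it is proved over $\R$ in \cite{EH19}.

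We say that $K$ is \df{spanned with constant $c$} if, for every $n$, each $X\in K(n)$ has a dilation of size at most $cn$ which is an Arveson point. Direct summands of Arveson points are Arveson points. Thus in this case $X$ is a matrix convex combination of absolute extreme points whose sizes add up to at most $cn$. No closure is needed.

\subsection{Linear Pencils and Free Spectrahedra}

For $A\in\bbS(\cH)^g$ and $X\in\bbS_n^g$ put
\[
L_A(X)=I-\sum_{i=1}^g A_i\otimes X_i,\qquad
\cD_A(n)=\{X\in\bbS_n^g \mid L_A(X)\succeq0\}.
\]
By the bipolar theorem of Effros and Winkler \cite{EW97}, the sets $\cD_A$ are exactly the closed matrix convex sets with $0$ in the interior of their first level. See \cite[Section 2]{E23} for both fields. If $x$ is an interior point of $\cD_A(1)$, then $L_A(x)$ is invertible, since $L_A(tx)\succeq0$ for some $t>1$.

When $\cH$ is finite dimensional, $\cD_A$ is a \df{free spectrahedron}. A real $g\times m$ matrix $\pi$ acts on $m$-tuples by $\pi(Z)_i=\sum_j\pi_{ij}Z_j$. The image of a free spectrahedron under such a map is a \df{free spectrahedrop}. A \df{free polyhedron} is the solution set of finitely many scalar inequalities $\sum_i a_iX_i\preceq bI$, where $a_i,b\in\R$.

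\subsection{Main Results}

\begin{theorem}
\label{thm:Main}
Let $\F=\R$, let $A\in\bbS(\cH)^g$, and assume that $\cD_A$ is bounded. If $L_A(x)$ is Fredholm for at least one extreme point $x$ of the convex set $\cD_A(1)$, then $\cD_A$ is spanned with constant $g+1$. In particular, $\cD_A$ is the matrix convex hull of its absolute extreme points.
\end{theorem}

If the $A_i$ are matrices or compact operators, then $L_A(x)$ is Fredholm for every $x$. So the theorem contains the real spanning theorems of \cite{EH19} and \cite{E23}. By \cite[Theorem 2.4]{E23}, a complex matrix convex set which is closed under conjugation is the matrix convex hull of its absolute extreme points if and only if its real part is. Hence the complex solution set of a pencil as in Theorem \ref{thm:Main} is also the matrix convex hull of its absolute extreme points.

The next theorem shows that spanning survives arbitrary side constraints, and that it is the typical behavior of a real operator pencil.

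\begin{theorem}
\label{thm:Consequences}
Let $K$ be any closed bounded matrix convex set in $g$ variables.
\begin{enumerate}
\item\label{it:Spec} Let $\F=\R$, and let $S$ be a free spectrahedron such that some extreme point of $S(1)$ lies in the interior of $K(1)$. Then $K\cap S$ is spanned with constant $g+1$.
\item\label{it:Poly} Let $\F=\R$ or $\C$, and let $S$ be a free polyhedron such that $S(1)$ has nonempty interior and has a vertex in the interior of $K(1)$. Then $K\cap S$ is spanned with constant $g+1$.
\item\label{it:Generic} Let $\F=\R$. Among the tuples $A\in\bbS(\cH)^g$ with $\cD_A$ bounded, those for which $\cD_A$ is spanned with constant $g+1$ contain a norm open and dense set.
\end{enumerate}
\end{theorem}

The spanning problem for free spectrahedrops is raised in \cite{E23}. The counterexamples of \cite{EP25} are projections of complex free spectrahedra. For projections of real free spectrahedra we prove the following.

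\begin{theorem}
\label{thm:Drops}
Let $\F=\R$, let $\cD_A$ be a bounded free spectrahedron in $m$ variables, and let $1\le g\le m$.
\begin{enumerate}
\item\label{it:AlmostAll} For Lebesgue almost every $g\times m$ matrix $\pi$, the set $\pi(\cD_A)$ is spanned with constant $m+1$.
\item\label{it:OneVar} If $m=g+1$, then $\pi(\cD_A)$ is spanned with constant $(g+1)(g+2)$ for every $\pi$ of rank $g$.
\end{enumerate}
\end{theorem}

We do not settle whether \emph{every} projection of a bounded real free spectrahedron is spanned by its absolute extreme points.

Corollary \ref{cor:Cut} follows quickly from Theorem \ref{thm:Consequences}.

\begin{proof}[Proof of Corollary \ref{cor:Cut}]
Let $y$ maximize the first coordinate on $K(1)$, and set $x=(1-\varepsilon/2)y$. This is an interior point of $K(1)$. For $u\in\R^g$ close to $(1,0,\dots,0)$, the maximum of $\langle u,\cdot\rangle$ on $(1-\varepsilon)K(1)$ is less than $\langle u,x\rangle$. Choose a basis of $\R^g$ consisting of such vectors $u$. The $g$ inequalities $\sum_iu_iX_i\preceq\langle u,x\rangle I$ define a free polyhedron whose first level is a cone with vertex $x$ and nonempty interior. They hold on all levels of $(1-\varepsilon)K$, as one sees by compressing to unit vectors. Now apply Theorem \ref{thm:Consequences} \eqref{it:Poly}.
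\end{proof}

\subsection{Guide to the Paper}

Section \ref{sec:Regular} introduces regular functionals. These are linear functionals on the cone over the first level, and their definition involves only scalar values of the pencil. We show that one regular functional is enough to produce Arveson dilations at every level. Section \ref{sec:Existence} uses Sard's theorem to find a regular functional near a Fredholm extreme point, which proves Theorem \ref{thm:Main}.

Theorems \ref{thm:Consequences} and \ref{thm:Drops} are proved in Sections \ref{sec:Intersections} and \ref{sec:Drops}. Section \ref{sec:Examples} shows that the constant in Theorem \ref{thm:Main} is optimal, and that neither the real field nor the extremality of $x$ can be dropped.

\section{Regular Functionals and Minimal Dilations}
\label{sec:Regular}

This section reduces spanning to the existence of a single linear functional. The strategy of dilating by one dimension at a time, while controlling the dimension of a space of dilation directions, is that of \cite{EH19}, which builds on \cite{DM05,DK15}. The difference is that here every step minimizes the same functional, and that no spectral gap is required.

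We work with projections from the start. Fix $A\in\bbS(\cH)^m$ with $\cD_A$ bounded, fix $g\le m$, and let $K$ be the projection of $\cD_A$ onto its first $g$ coordinates. For Theorem \ref{thm:Main} only the case $g=m$, where $K=\cD_A$, is needed.

For a tuple $Z=(Z_0,\dots,Z_m)$ of matrices of a common size, possibly rectangular, define
\[
\Lambda(Z)=\Lambda_A(Z)=I\otimes Z_0-\sum_{i=1}^mA_i\otimes Z_i .
\]
We call the coordinates $0,\dots,g$ \df{visible} and the others \df{hidden}. A \df{lift} of $X\in K(n)$ is a tuple $Z=(I,X,Y)\in\bbS_n^{m+1}$ with $\Lambda(Z)\succeq0$. The average of two lifts is a lift.

Let $\cC=\{\mu\in\R^{m+1}\mid\Lambda(\mu)\succeq0\}$. If $(\mu_0,\mu')\in\cC$ and $\mu_0\le0$, then $t\mu'\in\cD_A(1)$ for all $t>0$. Boundedness gives $\mu'=0$, and then $\mu_0=0$. Therefore
\begin{equation}
\label{eq:Cone}
\cC=\{t(1,x)\mid t\ge0,\ x\in\cD_A(1)\}.
\end{equation}
In particular $\cC$ contains no line, so $I,A_1,\dots,A_m$ are linearly independent over $\R$. Being self-adjoint, they are independent over $\F$.

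Let $f$ be a linear functional on $\R^{m+1}$. We call $f$ \df{strictly positive} if $f>0$ on $\cC\setminus\{0\}$, and \df{visible} if it does not depend on the hidden coordinates. An operator $T\succeq0$ on $\cH$ is \df{$f$-null} if, for $\mu\in\R^{m+1}$,
\[
\Lambda(\mu)\preceq T\quad\text{implies}\quad f(\mu)\le0 .
\]
Finally, $f$ is \df{regular} if it is strictly positive and there is no nonzero $\tau\in\F^{m+1}$ for which $\Lambda(\tau)\Lambda(\tau)^*$ is $f$-null.

\begin{theorem}
\label{thm:Criterion}
If there is a visible regular functional, then $K$ is spanned with constant $m+1$.
\end{theorem}

The proof needs two lemmas. The first concerns a homogeneous version of the dilation subspace of \cite{EH19}. For $X\in K(n)$, let $\fE(X)$ be the set of tuples of columns $\xi\in(\F^n)^{m+1}$ such that
\begin{equation}
\label{eq:EDef}
\Lambda(\xi)\Lambda(\xi)^*\preceq c\,\Lambda(Z)
\quad\text{for some lift $Z$ of $X$ and some $c>0$.}
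\end{equation}
Let $\fF(X)\subset(\F^n)^{g+1}$ be the set of visible parts of elements of $\fE(X)$.

\begin{lemma}
\label{lem:Subspace}
The sets $\fE(X)$ and $\fF(X)$ are vector spaces over $\F$, and
\[
n\le\dim\fF(X)\le\dim\fE(X)\le n(m+1).
\]
If $X'\in K(n+1)$ is a dilation of $X$, then deleting the last entry of each column maps $\fE(X')$ into $\fE(X)$ and $\fF(X')$ into $\fF(X)$.
\end{lemma}

\begin{proof}
Closure under scalars is clear. Closure under sums follows from the inequality $(R+S)(R+S)^*\preceq2RR^*+2SS^*$ after averaging two lifts.

If $Z$ is a lift and $v\in\F^n$, then $\Lambda(Zv)=\Lambda(Z)(I\otimes v)$. Hence
\[
\Lambda(Zv)\Lambda(Zv)^*\preceq\|v\|^2\Lambda(Z)^2\preceq\|v\|^2\|\Lambda(Z)\|\,\Lambda(Z).
\]
Thus $\fF(X)$ contains the $n$ dimensional space of tuples $(v,X_1v,\dots,X_gv)$. The other dimension bounds are immediate. For the last claim, compress \eqref{eq:EDef} to $\cH\otimes\F^n$, and note that a lift of $X'$ compresses to a lift of $X$.
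\end{proof}

The second lemma supplies the dilation step. We write $e$ for the last standard basis vector of $\F^{n+1}$.

\begin{lemma}
\label{lem:Minimal}
Let $f$ be visible and strictly positive, and suppose that $X\in K(n)$ is not an Arveson point. Then $X$ has a dilation $X'\in K(n+1)$ with the following property. If $T\succeq0$ and
\begin{equation}
\label{eq:Slack}
T\otimes ee^*\preceq c\,\Lambda(Z)
\end{equation}
for some lift $Z$ of $X'$ and some $c>0$, then $T$ is $f$-null.
\end{lemma}

We call such an $X'$ an \df{$f$-minimal dilation} of $X$.

\begin{proof}
By compressing a nontrivial dilation, we obtain a dilation of $X$ in $K(n+1)$ whose off-diagonal column $\beta\in(\F^n)^g$ is nonzero. Fix this $\beta$. Let $\cS$ be the set of all $W\in\bbS_{n+1}^{m+1}$ with $\Lambda(W)\succeq0$ whose visible coordinates have the form
\[
W_0=\begin{pmatrix}I&0\\0&*\end{pmatrix},\qquad
W_i=\begin{pmatrix}X_i&\beta_i\\ \beta_i^*&*\end{pmatrix}\quad(1\le i\le g).
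\]
The starred entries and the hidden coordinates are unrestricted. The set $\cS$ is closed and nonempty.

For $W\in\cS$, the corner $\gamma(W)=e^*We$ lies in $\cC$. If it were zero, positivity would give $\Lambda(We)=\Lambda(W)(I\otimes e)=0$. Linear independence of the coefficients would then give $\beta=0$. So $\gamma(W)_0>0$ by \eqref{eq:Cone}. Setting $D_W=I_n\oplus\gamma(W)_0^{1/2}$, we can write
\begin{equation}
\label{eq:Normalize}
W=D_W(I,X',Y')D_W,\qquad (X',Y')\in\cD_A(n+1),
\end{equation}
where $X'$ is a dilation of $X$.

Since $f$ is strictly positive, a bound on $f(\gamma(W))$ bounds $\gamma(W)$. By \eqref{eq:Normalize} it then bounds $W$. Therefore $f(\gamma(W))$ attains its minimum on $\cS$. Fix a minimizer $W$, and define $X'$ by \eqref{eq:Normalize}.

Suppose that \eqref{eq:Slack} holds and that $\Lambda(\mu)\preceq T$. Consider the tuple
\[
\widetilde W=D_W\big(Z-c^{-1}\mu\,ee^*\big)D_W .
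\]
We have $\Lambda(\widetilde W)\succeq0$, because $\Lambda(Z)-c^{-1}\Lambda(\mu)\otimes ee^*\succeq0$. The visible coordinates of $D_WZD_W$ are those of $W$. Hence $\widetilde W\in\cS$, and since $f$ is visible,
\[
f(\gamma(\widetilde W))=f(\gamma(W))-c^{-1}\gamma(W)_0\,f(\mu).
\]
Minimality of $W$ gives $f(\mu)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Criterion}]
Let $f$ be visible and regular, and let $X'$ be an $f$-minimal dilation of a point $X\in K(n)$ which is not an Arveson point. An element of the kernel of the map $\fE(X')\to\fE(X)$ has the form $\xi=(\tau_0e,\dots,\tau_me)$ with $\tau\in\F^{m+1}$. For this element,
\[
\Lambda(\xi)\Lambda(\xi)^*=\Lambda(\tau)\Lambda(\tau)^*\otimes ee^* .
\]
By Lemma \ref{lem:Minimal}, the operator $\Lambda(\tau)\Lambda(\tau)^*$ is $f$-null, so $\tau=0$. Thus $\dim\fE(X')\le\dim\fE(X)$.

Starting from $X$, take successive $f$-minimal dilations for as long as the current point is not an Arveson point. If a point $\widehat X$ of size $N$ is reached, then Lemma \ref{lem:Subspace} gives
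\[
N\le\dim\fE(\widehat X)\le\dim\fE(X)\le n(m+1).
\]
Each step increases the size by one. So the process ends at an Arveson point of size at most $n(m+1)$.
\end{proof}

\section{Existence of Regular Functionals}
\label{sec:Existence}

We now find a regular functional under the hypothesis of Theorem \ref{thm:Main}. We keep the notation of Section \ref{sec:Regular}. The first step is a dual description of $f$-null operators, valid over either field. By a positive functional we mean a real linear functional on $\bbS(\cH)$ which is nonnegative on positive operators. Such a functional $p$ has norm $p(I)$.

\begin{lemma}
\label{lem:Dual}
Let $T\succeq0$.
\begin{enumerate}
\item\label{it:HB} If $f$ is strictly positive and $T$ is $f$-null, then there is a positive functional $p$ with $p\circ\Lambda=f$ and $p(T)=0$.
\item\label{it:Support} If $T$ is Fredholm and $p$ is a positive functional with $p(T)=0$, then there are $q_1,\dots,q_r\in\ker T$ such that $p(S)=\sum_j\langle Sq_j,q_j\rangle$ for all $S\in\bbS(\cH)$.
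\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{it:HB}, we claim that $\Lambda(\mu)+tT\succeq0$ implies $f(\mu)\ge0$. If $t\le0$, then $\mu\in\cC$. If $t>0$, then $\Lambda(-\mu/t)\preceq T$, and we use that $T$ is $f$-null. This proves the claim. Applying it with both signs shows that $\Lambda(\mu)+tT\mapsto f(\mu)$ is well defined. It is a positive functional on a subspace containing the order unit $I$. By the Krein extension theorem it extends to a positive functional on $\bbS(\cH)$.

For \eqref{it:Support}, let $P$ be the projection onto $\ker T$. Then $T\succeq\delta(I-P)$ for some $\delta>0$, so $p(I-P)=0$. Given $S\in\bbS(\cH)$ and $t>0$, there is a constant $c$ with
\[
\pm(S-PSP)\preceq tI+c(I-P).
\]
Hence $p(S)=p(PSP)$. A positive functional on the self-adjoint operators on the finite dimensional space $\ker T$ is a finite sum of vector functionals.
\end{proof}

We will look for regular functionals near the boundary of the cone of strictly positive functionals. The following lemma says what happens if there are none.

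\begin{lemma}
\label{lem:Limit}
Let $f_k$ be strictly positive functionals, none of them regular, with $f_k\to f_0$. After passing to a subsequence, there are unit vectors $\tau^k\to\tau$ in $\F^{m+1}$ and positive functionals $p_k$ and $p$ such that
\[
p_k\circ\Lambda=f_k,\qquad p_k\big(\Lambda(\tau^k)\Lambda(\tau^k)^*\big)=0,
\]
\[
p\circ\Lambda=f_0,\qquad p\big(\Lambda(\tau)\Lambda(\tau)^*\big)=0 .
\]
\end{lemma}

\begin{proof}
The definition of regularity and Lemma \ref{lem:Dual} \eqref{it:HB} provide $\tau^k$ and $p_k$. Pass to a subsequence along which $\tau^k$ converges to some $\tau$. The norms $\|p_k\|=f_k(1,0,\dots,0)$ are bounded, so $p_k(\Lambda(\tau)\Lambda(\tau)^*)\to0$. Take $p$ to be a weak$^*$ cluster point of the $p_k$.
\end{proof}

For the rest of this section $\F=\R$. Given $q=(q_1,\dots,q_r)\in\cH^r$, define a functional $\Phi(q)$ on $\R^{m+1}$ by
\[
\Phi(q)(\mu)=\sum_{j=1}^r\langle\Lambda(\mu)q_j,q_j\rangle .
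\]
Let $\Phi'(q)$ be its restriction to the subspace $\{\mu_0=0\}$, which we identify with $\R^m$. The derivative of $\Phi$ at $q$ in a direction $h\in\cH^r$ is the functional
\begin{equation}
\label{eq:Derivative}
\mu\longmapsto2\sum_{j=1}^r\langle\Lambda(\mu)q_j,h_j\rangle .
\end{equation}

The next lemma is a Fredholm version of the familiar fact that generic semidefinite programs are nondegenerate, see \cite{AHO97}. We use Sard's theorem \cite{S42} in the following form: the critical values of a $C^\infty$ map from a second countable finite dimensional manifold to a Euclidean space form a set of Lebesgue measure zero.

\begin{lemma}
\label{lem:Sard}
The following two sets have Lebesgue measure zero. In both, $r$ is arbitrary.
\begin{enumerate}
\item The set $\cN_1\subset(\R^{m+1})^*$ of all $\Phi(q)$ such that $q_1,\dots,q_r\in\ker\Lambda(\tau)$ for some $\tau\neq0$ with $\Lambda(\tau)$ Fredholm.
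\item The set $\cN_2\subset(\R^m)^*$ of all $\Phi'(q)$ such that $q_1,\dots,q_r\in\ker\Lambda(\tau)\cap\ker\Lambda(\sigma)$ for some linearly independent $\tau,\sigma$ with $\Lambda(\tau)$ Fredholm.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\rho\in\R^{m+1}$ with $\Lambda(\rho)$ Fredholm, and put $M=\ker\Lambda(\rho)$. Write $\Lambda(\tau)$ as a block matrix with respect to $\cH=M\oplus M^\perp$. The block $\Lambda(\tau)_{22}$ is invertible for $\tau$ in an open neighborhood $U$ of $\rho$. For such $\tau$, each vector in $\ker\Lambda(\tau)$ has the form
\[
R(\tau)u=u\oplus\big(-\Lambda(\tau)_{22}^{-1}\Lambda(\tau)_{21}u\big),\qquad u\in M .
\]
Countably many neighborhoods $U$ cover the set of $\tau$ for which $\Lambda(\tau)$ is Fredholm. It is therefore enough to treat one $U$ and one value of $r$.

The map
\[
Q:U\times M^r\to\cH^r,\qquad Q(\tau,u)=\big(R(\tau)u_1,\dots,R(\tau)u_r\big),
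\]
is $C^\infty$, and its domain is finite dimensional. Suppose that $0\ne\tau\in U$ and $q_1,\dots,q_r\in\ker\Lambda(\tau)$. Then $q=Q(\tau,u)$ for some $u$. By \eqref{eq:Derivative} and the chain rule, every functional in the range of the derivative of $\Phi\circ Q$ at $(\tau,u)$ vanishes at $\tau$. So $\Phi(q)$ is a critical value of $\Phi\circ Q$.

If in addition all $q_j$ lie in $\ker\Lambda(\sigma)$, then these functionals vanish on the span of $\tau$ and $\sigma$. When $\tau$ and $\sigma$ are independent, this span contains a nonzero vector with zeroth coordinate $0$. So $\Phi'(q)$ is a critical value of $\Phi'\circ Q$. Both claims now follow from Sard's theorem.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Here $m=g$, so all functionals are visible. By Theorem \ref{thm:Criterion} it suffices to find a regular functional.

Let $E$ be the compact set of points $y\in\cD_A(1)$ at which $L_A(y)$ is not Fredholm. Since $x$ is extreme and $x\notin E$, the point $x$ is not in the convex hull of $E$, which is compact. Thus the linear functionals $\ell$ on $\R^g$ with $\ell(x)<\ell(z)$ for all $z\in E$ form a nonempty open set. By Lemma \ref{lem:Sard} we may choose such an $\ell$ outside $\cN_2$.

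Let $y$ minimize $\ell$ on $\cD_A(1)$, and put $\hat y=(1,y)$. Then $y\notin E$, so $\Lambda(\hat y)=L_A(y)$ is positive and Fredholm. Define
\[
f_0(\mu_0,\mu')=\ell(\mu')-\ell(y)\mu_0 .
\]
This functional is nonnegative on $\cC$, vanishes at $\hat y$, and restricts to $\ell$ on $\{\mu_0=0\}$. The strictly positive functionals form an open set, which contains $\mu\mapsto f_0(\mu)+t\mu_0$ for every $t>0$. By Lemma \ref{lem:Sard} there are strictly positive $f_k\notin\cN_1$ with $f_k\to f_0$.

Suppose that no $f_k$ is regular, and take $\tau^k,\tau,p_k,p$ from Lemma \ref{lem:Limit}. We have $p(\Lambda(\hat y))=f_0(\hat y)=0$. By Lemma \ref{lem:Dual} \eqref{it:Support}, the functional $p$ is given by vectors $q_1,\dots,q_r\in\ker\Lambda(\hat y)$. Since
\[
\sum_j\|\Lambda(\tau)q_j\|^2=p\big(\Lambda(\tau)^2\big)=0,
\]
these vectors also lie in $\ker\Lambda(\tau)$. But $\Phi'(q)=\ell\notin\cN_2$. Hence $\tau$ is a nonzero multiple of $\hat y$, and so $\Lambda(\tau)$ is Fredholm.

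It follows that $\Lambda(\tau^k)$ is Fredholm for large $k$. For such a $k$, apply Lemma \ref{lem:Dual} \eqref{it:Support} to $p_k$ and $T=\Lambda(\tau^k)^2$. It shows that $f_k=p_k\circ\Lambda$ belongs to $\cN_1$, contrary to the choice of $f_k$. Therefore some $f_k$ is regular.
\end{proof}

\section{Intersections and Perturbations}
\label{sec:Intersections}

This section proves the three parts of Theorem \ref{thm:Consequences}. In parts \eqref{it:Spec} and \eqref{it:Poly}, the interiors of $K(1)$ and $S(1)$ meet. Translation by a point of $\R^g$ preserves dilations and Arveson points, so we may assume that $0$ lies in both interiors. A translated pencil becomes monic after conjugation by the inverse square root of its constant term. We may thus write
\[
K=\cD_A,\qquad S=\cD_B,\qquad K\cap S=\cD_{B\oplus A},
\]
where $B$ is a tuple of $d\times d$ matrices. In part \eqref{it:Poly} these matrices are diagonal. Let $x$ be the given extreme point of $S(1)$. It is interior to $K(1)$, so $L_A(x)$ is invertible.

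\begin{proof}[Proof of Theorem \ref{thm:Consequences} \eqref{it:Spec}]
The point $x$ is extreme in $K(1)\cap S(1)$, and $L_B(x)\oplus L_A(x)$ is Fredholm. Theorem \ref{thm:Main} applies.
\end{proof}

Over $\C$ the vectors $\tau$ in the definition of regularity are complex, and Lemma \ref{lem:Sard} does not control them. At a vertex of a polyhedron one can argue directly.

\begin{proof}[Proof of Theorem \ref{thm:Consequences} \eqref{it:Poly}]
The homogeneous pencil of $K\cap S$ has the form
\[
\Lambda(\tau)=\diag\big(\ell_1(\tau),\dots,\ell_d(\tau)\big)\oplus\Lambda_A(\tau),
\]
where the $\ell_i$ are linear forms with real coefficients. For a positive functional $p$, let $w_i(p)\ge0$ be its value on the $i$th diagonal matrix unit of the first summand. Suppose that $p(\Lambda(\tau)\Lambda(\tau)^*)=0$. Then
\begin{equation}
\label{eq:Weights}
\ell_i(\tau)=0\quad\text{whenever } w_i(p)>0 .
\end{equation}
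If moreover $\Lambda_A(\tau)$ is invertible, then $p(0\oplus I_\cH)=0$, and therefore
\begin{equation}
\label{eq:Diagonal}
p\circ\Lambda=\sum_iw_i(p)\,\ell_i .
\end{equation}

Put $\hat x=(1,x)$. Since $x$ is a vertex, the forms $\ell_i$ which vanish at $\hat x$ span the $g$ dimensional annihilator of $\hat x$. Choose a positive combination $f_0$ of these forms which is not in the span of fewer than $g$ of the $\ell_i$. It is nonnegative on the cone $\cC$ of $K\cap S$. So we can choose strictly positive functionals $f_k\to f_0$, none of which lies in the span of $g$ or fewer of the $\ell_i$.

Suppose that no $f_k$ is regular, and apply Lemma \ref{lem:Limit}. We have $p(\Lambda(\hat x))=0$ and $\Lambda(\hat x)\succeq0$, so $p(\Lambda(\hat x)^2)=0$. Apply \eqref{eq:Weights} and \eqref{eq:Diagonal} at $\hat x$. By the choice of $f_0$, the forms $\ell_i$ with $w_i(p)>0$ span the annihilator of $\hat x$. By \eqref{eq:Weights} they also vanish at $\tau$. Hence $\tau$ is a nonzero multiple of $\hat x$.

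Consequently $\Lambda_A(\tau^k)$ is invertible for large $k$. By \eqref{eq:Weights} and \eqref{eq:Diagonal}, the functional $f_k$ is then a combination of forms $\ell_i$ which vanish at $\tau^k$. These forms span a space of dimension at most $g$, contrary to the choice of $f_k$. So some $f_k$ is regular, and Theorem \ref{thm:Criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Consequences} \eqref{it:Generic}]
By Theorem \ref{thm:Main} we may assume that $\cH$ is infinite dimensional. For $u\in\R^g$ put $A(u)=\sum_iu_iA_i$. Let $s_A(u)$ be the largest point of the spectrum of $A(u)$, and let $s^{\rm ess}_A(u)$ be the largest point of its essential spectrum. Both are $1$-Lipschitz functions of the operator $A(u)$. The set $\cD_A$ is bounded exactly when $s_A>0$ on the unit sphere, which is an open condition on $A$.

Consider the further condition
\begin{equation}
\label{eq:Gap}
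s_A(u)>s_A^{\rm ess}(u)\quad\text{for all unit vectors } u .
\end{equation}
It is also open. It implies that $s_A^{\rm ess}(x)<1$ for all $x\in\cD_A(1)$. Then $L_A(x)$ is Fredholm on $\cD_A(1)$, and Theorem \ref{thm:Main} applies. It remains to show that \eqref{eq:Gap} holds on a dense set.

Fix $A$ and $\varepsilon>0$, and choose $R$ with $\|A(u)\|\le R\|u\|$ for all $u$. Let $u^1,\dots,u^k$ be a $\delta$-net in the unit sphere. By the spectral theorem there are orthonormal vectors $v_1,\dots,v_k$ with
\[
\langle A(u^j)v_j,v_j\rangle\ge s^{\rm ess}_A(u^j)-\delta .
\]
Put $A_i'=A_i+\varepsilon\sum_ju^j_i\,v_jv_j^*$. Then $\|A_i'-A_i\|\le\varepsilon$ and $s_{A'}^{\rm ess}=s_A^{\rm ess}$. If $u$ is a unit vector and $\|u-u^j\|\le\delta$, then
\[
s_{A'}(u)\ge\langle A'(u)v_j,v_j\rangle\ge s_A^{\rm ess}(u)-(2R+1)\delta+\varepsilon(1-\delta).
\]
For small $\delta$, the tuple $A'$ therefore satisfies \eqref{eq:Gap}.
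\end{proof}

\section{Absolute Extreme Points of Free Spectrahedrops}
\label{sec:Drops}

In this section $\F=\R$ and $\cH=\R^d$, and $\cD_A$ is a bounded free spectrahedron in $m$ variables. If $\pi$ has rank $g$, then an invertible linear change of variables turns $\pi$ into the projection onto the first $g$ coordinates. Regularity is unaffected by this change. In the original variables, the visible functionals are those which vanish on $\{0\}\times\ker\pi$.

\begin{proof}[Proof of Theorem \ref{thm:Drops} \eqref{it:AlmostAll}]
All the operators $\Lambda(\tau)$ are Fredholm. By Lemma \ref{lem:Dual}, every strictly positive functional outside the null set $\cN_1$ is regular. For $u\in\R^m$, the functional
\[
f(\mu_0,\mu')=c\mu_0+\langle u,\mu'\rangle
\]
is strictly positive for all large $c$. By Fubini's theorem, for almost every $u$ it is regular for some $c$. Almost every $\pi$ has rank $g$ and has such a vector $u$ as its first row. For these $\pi$ the functional $f$ is visible, and Theorem \ref{thm:Criterion} applies.
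\end{proof}

For a prescribed projection, this argument does not provide a visible regular functional. When there is only one hidden coordinate, the following lemma is a sufficient substitute. From now on $m=g+1$, and $K$ is the projection of $\cD_A$ onto the first $g$ coordinates. Write $B=A_{g+1}$, and let $P$ be the orthogonal projection onto $\ker B$.

\begin{lemma}
\label{lem:OneHidden}
There is a visible strictly positive functional $f$ with the following property. If $\tau\in\R^{g+2}$ has nonzero visible part, then neither $\Lambda(\tau)^2$ nor $B^2+\Lambda(\tau)P\Lambda(\tau)$ is $f$-null.
\end{lemma}

\begin{proof}
Every positive functional on $\bbS_d$ is given by some $q\in\cH^d$. The functional $\Phi(q)$ is visible exactly when $\sum_j\langle Bq_j,q_j\rangle=0$. This quadric is the union of the linear space $M_0=(\ker B)^d$ and its complement $M_1$ in the quadric. The gradient of the defining equation does not vanish on $M_1$, so $M_1$ is a smooth manifold.

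Regard $\Phi|_{M_0}$ and $\Phi|_{M_1}$ as maps into the space of visible functionals. The strictly positive functionals form a nonempty open subset of that space, since $\mu\mapsto\mu_0$ is one of them. By Sard's theorem, we can choose one, $f$, which is not a critical value of either map.

Let $\tau$ have nonzero visible part. Then the visible functionals which vanish at $\tau$ form a proper subspace of the visible functionals. If $\Lambda(\tau)^2$ were $f$-null, then Lemma \ref{lem:Dual} would give $q\in M_0\cup M_1$ with $\Phi(q)=f$ and $\Lambda(\tau)q_j=0$ for all $j$. By \eqref{eq:Derivative}, this $q$ would be a critical point of one of the two maps.

Similarly, if $B^2+\Lambda(\tau)P\Lambda(\tau)$ were $f$-null, we would obtain $q\in M_0$ with $\Phi(q)=f$ and $P\Lambda(\tau)q_j=0$ for all $j$. Then \eqref{eq:Derivative} vanishes at $\tau$ for every direction $h\in M_0$, so $q$ would be a critical point of $\Phi|_{M_0}$. Both cases contradict the choice of $f$.
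\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Drops} \eqref{it:OneVar}]
Take $f$ from Lemma \ref{lem:OneHidden}. For $X\in K(n)$ define
\[
a(X)=\dim\fE(X)-n,\qquad b(X)=\dim\fF(X)-n .
\]
By Lemma \ref{lem:Subspace}, we have $0\le a(X)\le(g+1)n$ and $0\le b(X)\le gn$. Suppose that $X$ is not an Arveson point, and let $X'$ be an $f$-minimal dilation of $X$. We claim that
\begin{equation}
\label{eq:Potential}
(g+1)a(X')+b(X')\le(g+1)a(X)+b(X)-1 .
\end{equation}

As in the proof of Theorem \ref{thm:Criterion}, the kernel of $\fE(X')\to\fE(X)$ consists of tuples $(\tau_0e,\dots,\tau_{g+1}e)$ with $\Lambda(\tau)^2$ an $f$-null operator. By Lemma \ref{lem:OneHidden}, the kernel is either zero or the line spanned by $(0,\dots,0,e)$.

If the kernel is zero, then $a(X')\le a(X)-1$. The kernel of $\fF(X')\to\fF(X)$ has dimension at most $g+1$, so $b(X')\le b(X)+g$. This gives \eqref{eq:Potential}.

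Suppose instead that the kernel is a line. Then $a(X')\le a(X)$, and
\begin{equation}
\label{eq:BSlack}
B^2\otimes ee^*\preceq c_1\Lambda(Z^1)
\end{equation}
for some lift $Z^1$ of $X'$. We show that $\fF(X')\to\fF(X)$ is injective. Let $\xi\in\fE(X')$ be such that its visible columns vanish in their first $n$ entries. Let $\tau\in\R^{g+2}$ consist of the last entries of the columns of $\xi$. Then
\[
\Lambda(\xi)=\Lambda(\tau)\otimes e-B\otimes\eta
\]
for some $\eta\in\R^{n+1}$. Since $BP=0$, we get
\begin{equation}
\label{eq:PSlack}
\Lambda(\tau)P\Lambda(\tau)\otimes ee^*=\Lambda(\xi)P\Lambda(\xi)^*\preceq\Lambda(\xi)\Lambda(\xi)^*\preceq c_2\Lambda(Z^2)
\end{equation}
for some lift $Z^2$ of $X'$. Add \eqref{eq:BSlack} and \eqref{eq:PSlack}, and average the two lifts. Lemma \ref{lem:Minimal} shows that $B^2+\Lambda(\tau)P\Lambda(\tau)$ is $f$-null. By Lemma \ref{lem:OneHidden}, the visible part of $\tau$ is zero, and hence so is that of $\xi$. This proves injectivity. Thus $b(X')\le b(X)-1$, and \eqref{eq:Potential} holds again.

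It follows that successive $f$-minimal dilations of $X$ reach an Arveson point after at most $(g+1)^2n+gn$ steps. Its size is at most $(g+1)(g+2)n$.
\end{proof}

\section{Examples}
\label{sec:Examples}

We finish by showing that Theorem \ref{thm:Main} is sharp in three respects.

First, the constant $g+1$ cannot be lowered. Consider the free simplex, defined by $X_i\succeq0$ and $X_0:=I-\sum_{i=1}^gX_i\succeq0$. It is a translate of a bounded real free spectrahedron. By Naimark's dilation theorem, at an Arveson point the matrices $X_0,\dots,X_g$ are mutually orthogonal projections. In a dilation of the point with all coordinates equal to $I_n/(g+1)$, each of these $g+1$ projections has rank at least $n$.

Second, the theorem is false over $\C$. The pairs $(T_1,T_2)$ with $T_1T_1^*+T_2T_2^*\preceq I$ form a bounded complex free spectrahedron in four self-adjoint variables. Its pencil is Fredholm everywhere, but it has no absolute extreme points \cite[Example 6.30]{Kr19}, \cite[Remark 2.5]{P22}.

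Third, the extreme point cannot be replaced by a boundary point. Our example is the largest matrix convex set over a half disc. The argument uses a rank one dilation property, which for matrices appears in \cite[Theorem 3.5]{LP19}.

\begin{prop}
\label{prop:HalfDisc}
Let $K$ be the set of pairs $(X_1,X_2)$ of complex self-adjoint matrices such that
\[
X_2\succeq0\qquad\text{and}\qquad(\cos\theta)X_1+(\sin\theta)X_2\preceq I\quad\text{for all }\theta\in\R .
\]
Then every absolute extreme point of $K$ has $X_2=0$. In particular, the point $(0,1)\in K(1)$ is not in the closed matrix convex hull of the absolute extreme points.
\end{prop}

\begin{proof}
Let $T$ be multiplication by $\cos\theta$ on $L^2([0,\pi],d\theta/\pi)$, and let $v$ be the constant function $1$. Since $v$ is cyclic for $T$, the $C^*$-algebra $\mathcal A$ generated by $I$, $T$ and $vv^*$ contains all compact operators. Let $\cW$ be the set of pairs $(\phi(T),\phi(vv^*))$, where $\phi$ is a unital completely positive map from $\mathcal A$ to a matrix algebra. This is a closed matrix convex set. It contains $0$, because the essential spectrum of $T$ is $[-1,1]$. We first show that $\cW=K$.

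For $|s|<1$ we have
\begin{equation}
\label{eq:Resolvent}
\langle(I-sT)^{-1}v,v\rangle=\frac1\pi\int_0^\pi\frac{d\theta}{1-s\cos\theta}=\frac1{\sqrt{1-s^2}} .
\end{equation}
The Cauchy--Schwarz inequality then gives $sT+\sqrt{1-s^2}\,vv^*\preceq I$. Together with $vv^*\succeq0$ and $\|T\|\le1$, this shows that $\cW\subset K$.

Suppose that $X\in K$ is not in $\cW$. By the separation theorem of \cite{EW97}, there is a pair $B$ of self-adjoint $k\times k$ matrices such that $L_B$ is positive semidefinite on $\cW$ but not at $X$. After shrinking $B$ slightly, we may assume that
\[
I-B_1\otimes T-B_2\otimes vv^*\succeq\delta I
\]
for some $\delta>0$. We may also assume that $B_1=\diag(s_1,\dots,s_k)$. Passing to the quotient by the compact operators shows that $|s_j|<1$ for all $j$. Put $r_j=\sqrt{1-s_j^2}$. Given $z\in\C^k$, evaluate the inequality on the vector
\[
\bigoplus_{j=1}^k z_jr_j(I-s_jT)^{-1}v .
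\]
By \eqref{eq:Resolvent} we obtain $\sum_jr_j|z_j|^2\ge\langle B_2z,z\rangle$. Thus $\diag(r_j)-B_2\succeq0$, and
\[
L_B(X)=\bigoplus_{j=1}^k(I-s_jX_1-r_jX_2)+\big(\diag(r_j)-B_2\big)\otimes X_2\succeq0 .
\]
This contradiction shows that $\cW=K$.

Now let $X=(\phi(T),\phi(vv^*))$ be an absolute extreme point, and write $\phi=V^*\rho(\cdot)V$ by Stinespring's theorem. All finite dimensional compressions of $(\rho(T),\rho(vv^*))$ lie in $K$. Since $X$ is an Arveson point, the range of $V$ reduces this pair. So $\phi$ is a finite dimensional representation of $\mathcal A$. Such a representation vanishes on the compact operators, and hence $X_2=0$.
\end{proof}

By \cite[Theorem 2.4]{E23}, the real part of this set $K$ is not spanned by its absolute extreme points either. It is the intersection of a matrix convex set over the unit disc with one half plane. As in Section \ref{sec:Intersections}, after a translation it is the solution set of a real pencil which is Fredholm at every point of the open diameter. So a whole edge of Fredholm boundary points, without its endpoints, does not imply spanning. On the other hand, replace the half plane by the quadrant $X_1,X_2\succeq0$. Then Theorem \ref{thm:Consequences} \eqref{it:Poly} shows that the resulting set, which lies over the quarter disc, is spanned with constant $3$.

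\begin{thebibliography}{EHKM18}

\bibitem[AHO97]{AHO97} F. Alizadeh, J.-P.A. Haeberly, M.L. Overton:
{\it Complementarity and nondegeneracy in semidefinite programming}, Math. Programming {\bf 77} (1997) 111--128.

\bibitem[A69]{A69} W. Arveson:
{\it Subalgebras of $C^*$-algebras}, Acta Math. {\bf 123} (1969) 141--224.

\bibitem[A08]{A08} W. Arveson:
{\it The noncommutative Choquet boundary}, J. Amer. Math. Soc. {\bf 21} (2008) 1065--1084.

\bibitem[DK15]{DK15} K.R. Davidson, M. Kennedy:
{\it The Choquet boundary of an operator system}, Duke Math. J. {\bf 164} (2015) 2989--3004.

\bibitem[DM05]{DM05} M.A. Dritschel, S.A. McCullough:
{\it Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory {\bf 53} (2005) 159--168.

\bibitem[EW97]{EW97} E.G. Effros, S. Winkler:
{\it Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems}, J. Funct. Anal. {\bf 144} (1997) 117--152.

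\bibitem[E18]{E18} E. Evert:
{\it Matrix convex sets without absolute extreme points}, Linear Algebra Appl. {\bf 537} (2018) 287--301.

\bibitem[E23]{E23} E. Evert:
{\it Free extreme points span generalized free spectrahedra given by compact coefficients}, arXiv:2302.07382.

\bibitem[EH19]{EH19} E. Evert, J.W. Helton:
{\it Arveson extreme points span free spectrahedra}, Math. Ann. {\bf 375} (2019) 629--653.

\bibitem[EHKM18]{EHKM18} E. Evert, J.W. Helton, I. Klep, S. McCullough:
{\it Extreme points of matrix convex sets, free spectrahedra, and dilation theory}, J. Geom. Anal. {\bf 28} (2018) 1373--1408.

\bibitem[EP25]{EP25} E. Evert, B. Passer:
{\it Matrix convex sets over the Euclidean ball and polar duals of real free spectrahedra}, arXiv:2507.20325.

\bibitem[EP\v{S}24]{EPS24} E. Evert, B. Passer, T. \v{S}trekelj:
{\it Extreme points of matrix convex sets and their spanning properties}, arXiv:2405.07924.

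\bibitem[HL21]{HL21} M. Hartz, M. Lupini:
{\it Dilation theory in finite dimensions and matrix convexity}, Israel J. Math. {\bf 245} (2021) 39--73.

\bibitem[KLS14]{KLS14} C. Kleski:
{\it Boundary representations and pure completely positive maps}, J. Operator Theory {\bf 71} (2014) 45--62.

\bibitem[Kr19]{Kr19} T.-L. Kriel:
{\it An introduction to matrix convex sets and free spectrahedra}, Complex Anal. Oper. Theory {\bf 13} (2019) 3251--3335.

\bibitem[LP19]{LP19} C.-K. Li, Y.-T. Poon:
{\it Numerical range inclusion, dilation, and operator systems}, arXiv:1911.01221.

\bibitem[P22]{P22} B. Passer:
{\it Complex free spectrahedra, absolute extreme points, and dilations}, Doc. Math. {\bf 27} (2022), arXiv:2108.09185.

\bibitem[S42]{S42} A. Sard:
{\it The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc. {\bf 48} (1942) 883--890.

\bibitem[WW99]{WW99} C. Webster, S. Winkler:
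{\it The Krein--Milman theorem in operator convexity}, Trans. Amer. Math. Soc. {\bf 351} (1999) 307--322.

\end{thebibliography}

\end{document}
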